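\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{problem}{Open Problem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\mim}{mim}
\DeclareMathOperator{\mimsup}{mimsup}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\homo}[1]{\textnormal{\textsc{Hom}}\ensuremath{(#1)}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hW}{\widehat{W}}

\title{Non-Projective Prime Cores and the Graph Homomorphism Problem Parameterized by Cutwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

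\begin{document}
\maketitle

\begin{abstract}
For a fixed graph $H$, the problem \homo{H} asks whether an input graph has a homomorphism to $H$. Groenland, Mannens, Nederlof, Piecyk and Rz\k{a}\.zewski conjectured that its optimal running time on $n$-vertex graphs of cutwidth $k$ is $c_H^k n^{\Oh(1)}$, where $c_H$ is the largest value of the parameter $\mimsup$ on a prime factor of the core of $H$. They proved the lower bound when $H$ is a projective core.

We disprove the conjecture, and give a lower bound that holds for every $H$.
\begin{itemize}
\item For every sufficiently large integer $q$, there are prime cores $H$ with arbitrarily large $\mimsup(H)$ for which \homo{H} can be solved in time $q^kn^{\Oh(1)}$. The base $q$ is optimal under the Primal Pathwidth SETH.
\item Above an absolute constant, the optimal base of any digraph homomorphism problem parameterized by pathwidth is also the optimal base of some \homo{H} parameterized by cutwidth.
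\item Under the Primal Pathwidth SETH, the base for any connected non-bipartite $H$ is at least a new parameter $\mu(H)>1$. This parameter equals $\mimsup(H)$ on projective cores and gives the correct value on our counterexamples.
\end{itemize}
Our graphs are prime cores that are not projective. They answer a question of Larose and Tardif from 2001, and refute the conjectured classification of \homo{H} parameterized by treewidth.
\end{abstract}

\section{Introduction}

Many \textsf{NP}-hard problems can be solved in time $c^kn^{\Oh(1)}$ on $n$-vertex graphs given with a decomposition of width $k$. A central aim of fine-grained parameterized complexity is to find the best base $c$, ideally for a whole family of problems at once. Graph homomorphisms provide such a family. For a fixed graph $H$, the problem \homo{H} asks for an edge-preserving map from an input graph $G$ to $H$. Thus \homo{K_q} is $q$-\textsc{Coloring}. For simple graphs $H$ the problem is \textsf{NP}-hard if $H$ is not bipartite, and polynomial otherwise~\cite{HN90}.

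Under the Strong Exponential Time Hypothesis (SETH), the best base for $q$-\textsc{Coloring} parameterized by treewidth or pathwidth is $q$~\cite{LMS}. Cutwidth behaves differently: Jansen and Nederlof~\cite{JN} gave a randomized algorithm with base $2$ for every $q$. Piecyk and Rz\k{a}\.zewski~\cite{PR} then showed that no single base works for all $H$. This led Groenland, Mannens, Nederlof, Piecyk and Rz\k{a}\.zewski~\cite{GMNPR} to the following question.

\begin{problem}[\cite{GMNPR}]\label{q1}
For each non-bipartite graph $H$, find the optimal base for \homo{H} on graphs given with a linear ordering of width $k$.
\end{problem}

They proposed an answer in terms of $\mimsup(H)$, the growth rate of the largest identity submatrix in the Kronecker powers of the adjacency matrix of $H$. Two standard simplifications come first. One may replace $H$ by its \emph{core}, and if the core is a direct product, one may treat each \emph{prime} factor separately. (Definitions are in Section~\ref{sec:prel}.) For a connected non-bipartite $H$ whose core has the prime factorization $H_1\times\dots\times H_r$, put
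\[
c_H=\max_{i\in[r]}\mimsup(H_i).
\]

\begin{conjecture}[\cite{GMNPR}]\label{conj:mimsup}
\homo{H} can be solved in time $c_H^kn^{\Oh(1)}$ and, under the SETH, not in time $(c_H-\eps)^kn^{\Oh(1)}$ for any $\eps>0$.
\end{conjecture}

They proved that the tables of the natural dynamic programming algorithm have representative sets of size $\mimsup(H)^k$. They also proved the lower bound when $H$ is a \emph{projective} core, as almost all graphs are~\cite{HNbook,LN}. For the remaining graphs they rely on a conjecture of Larose~\cite{Larose} on strongly projective graphs, and on the following one. It was raised as a question by Larose and Tardif~\cite[Problem 2]{LT}, and is stated in this form in~\cite[Conjecture 1]{OR}.

\begin{conjecture}[\cite{LT,OR}]\label{conj:LT}
A connected non-bipartite core is projective if and only if it is prime.
\end{conjecture}

Conjecture~\ref{conj:LT} also underlies the conditional classifications of \homo{H} parameterized by treewidth~\cite{OR} and by clique-width~\cite{GHKOS}. It has been verified for graphs with at most seven vertices~\cite{BCL}.

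\subsection*{Our contribution.}

We show that the lower bound in Conjecture~\ref{conj:mimsup} fails by an unbounded margin, and that Conjecture~\ref{conj:LT} is false. Our own lower bounds assume the Primal Pathwidth SETH (pw-SETH) of Lampis~\cite{Lampis}, which follows from the SETH.

\begin{theorem}\label{thm:main}
There is a constant $q_0$ such that, for all integers $q\geq q_0$ and $M\geq 1$, there is a connected non-bipartite core $H$ with the following properties.
\begin{enumerate}[(1.)]
\item $H$ is prime and not projective, and $c_H=\mimsup(H)\geq M$.
\item \homo{H} can be solved in time $q^kn^{\Oh(1)}$, given a linear ordering or a tree decomposition of width $k$.
\item Unless the pw-SETH fails, for neither kind of input can \homo{H} be solved in time $(q-\eps)^kn^{\Oh(1)}$ with $\eps>0$.
\end{enumerate}
\end{theorem}

Parts (1.) and (2.) are unconditional. They show that projectivity cannot be weakened to primality in the lower bound of~\cite{GMNPR}. Indeed, no unbounded function of $c_H$ bounds the optimal base from below. The same graphs refute the treewidth classification conjectured in~\cite{OR}, which predicts the base $|V(H)|$ for a prime core $H$.

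Theorem~\ref{thm:main} is a special case of a universality result.

\begin{theorem}\label{thm:universal}
There is a constant $q_0$ such that the following holds. For every loopless core digraph $B$ with at least one arc, there is a connected non-bipartite core $H_B$ which is prime, is not projective, and satisfies $\mimsup(H_B)\geq|V(B)|$. Moreover:
\begin{enumerate}[(1.)]
\item Let $c\geq q_0$. If \homo{B} can be solved in time $c^kn^{\Oh(1)}$ given a path decomposition of width $k$, then so can \homo{H_B}. The same is true for tree decompositions.
\item Let $c\geq1$. If \homo{H_B} can be solved in time $c^kn^{\Oh(1)}$ given a linear ordering of width $k$, then \homo{B} can be solved in time $c^kn^{\Oh(1)}$ given a path decomposition of width $k$.
\end{enumerate}
\end{theorem}

A linear ordering of width $k$ yields a path decomposition of width at most $k$. So for bases $c\geq q_0$, the problem \homo{H_B} parameterized by cutwidth is equivalent to \homo{B} parameterized by pathwidth. Up to polynomial-time equivalence, digraph homomorphism problems include all finite-domain constraint satisfaction problems~\cite{FV}. In this range of bases, a full answer to Open Problem~\ref{q1} must therefore classify all of these digraph problems.

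Nevertheless, the lower bound of~\cite{GMNPR} has a correct extension to all graphs. We count only those identity submatrices that are \emph{stable} under the polymorphisms of the core of $H$, and call the resulting growth rate $\mu(H)$; see Definition~\ref{def:mu}.

\begin{theorem}\label{thm:lower}
Let $H$ be any connected non-bipartite graph.
\begin{enumerate}[(1.)]
\item Unless the pw-SETH fails, there is no $\eps>0$ for which \homo{H} can be solved in time $(\mu(H)-\eps)^kn^{\Oh(1)}$ given a linear ordering of width $k$.
\item We have $1<\mu(H)\leq c_H$. If $H$ is a projective core, then $\mu(H)=\mimsup(H)$.
\item The graphs constructed for Theorem~\ref{thm:main} satisfy $\mu(H)\geq q$. Thus (1.) is tight for them.
\end{enumerate}
\end{theorem}

This contains the SETH lower bound of~\cite{GMNPR}, under a weaker hypothesis and without the assumption of projectivity. We do not solve Open Problem~\ref{q1} in full. In particular, an algorithm with base $\mimsup(H)$ for all projective cores remains open.

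\paragraph{Hypotheses.}
A refutation of the Exponential Time Hypothesis, and hence of the SETH, has recently been claimed; see~\cite{DL,KPSXZ} for discussion. Our results do not depend on the status of that claim. All our algorithms and reductions are unconditional, and we know of no claimed refutation of the pw-SETH.

\paragraph{Techniques.}
We start from a homomorphism $Q\to W$, where $W$ is a fixed graph and $Q$ may be much larger. We add a bounded number of vertices to $Q$ to obtain a graph $\hQ\to W$ in which any $\hQ$-coloring can be moved so as to lie over any prescribed $W$-coloring. An algorithm may then commit to the first $W$-coloring it finds. Direct products have this property, and the point is that it can be arranged without a product structure. If $W$ is rigid in a robust sense, then $Q$ survives in the core of $\hQ$.

Using a solution of a quotient instance to shrink the domains is reminiscent of Mar\'oti's reduction for constraint satisfaction problems~\cite{Maroti}. Our graph $Q$ is a variant of the standard replacement of vertices by rigid graphs, and the rigidity of random graphs is classical; see~\cite{HNbook} for both. Theorem~\ref{thm:lower} combines the long code reduction for minion homomorphisms~\cite{BBKO} with the chains of gadgets used in~\cite{PR,GMNPR}.

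\paragraph{Organization.}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:lift} defines $\hQ$ and gives the algorithm. Section~\ref{sec:cores} proves Theorems~\ref{thm:universal} and~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:conc} lists the questions that remain.

\section{Preliminaries}\label{sec:prel}

We write $[n]=\{1,\dots,n\}$. Graphs are finite and simple, except that factors of a direct product may have loops. We write $x\sim y$ for adjacency, $N(x)$ for the neighborhood of $x$, and $G\to H$ if there is a homomorphism from $G$ to $H$. Homomorphisms of digraphs preserve arcs. The widths of a digraph are those of its underlying graph.

\paragraph{Cores and products.}
A graph or digraph is a \emph{core} if all its endomorphisms are automorphisms. Every graph $H$ has a \emph{retraction} onto a core, that is, a homomorphism onto an induced subgraph which is a core and whose vertices it fixes. This core is unique up to isomorphism and defines the same problem as $H$~\cite{HNbook}. In a core, $N(x)\subseteq N(y)$ implies $x=y$, since otherwise $x$ could be folded onto $y$.

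In the \emph{direct product} $F_1\times F_2$, two pairs are adjacent if they are adjacent in both coordinates. A graph is \emph{prime} if it is not a product of two graphs with at least two vertices each. Connected non-bipartite graphs have unique prime factorizations, and the product of two such graphs is connected~\cite{HIK}.

\paragraph{Polymorphisms.}
A \emph{polymorphism} of $H$ of arity $m$ is a homomorphism $f\colon H^m\to H$, where $H^m$ is the direct power. It is \emph{idempotent} if $f(x,\dots,x)=x$ for all $x$. Let $\Pol(H)$ be the set of idempotent polymorphisms. The graph $H$ is \emph{projective} if $\Pol(H)$ contains only the coordinate projections. Complete graphs on at least three vertices are projective~\cite{LT}.

\paragraph{Mimsup.}
For a $0/1$-matrix $A$, let $\mim(A)$ be the largest order of an identity submatrix, allowing rows and columns to be reordered. With $A_H$ the adjacency matrix of $H$ and $\otimes$ the Kronecker product,
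\[
\mimsup(H)=\sup_{b\geq1}\ \mim\bigl(A_H^{\otimes b}\bigr)^{1/b}.
\]
This supremum is also the limit as $b\to\infty$~\cite{GMNPR}.

\paragraph{Widths.}
The \emph{width} of an ordering $v_1,\dots,v_n$ is the largest number of edges between a prefix and the rest. An ordering of width $k$ gives a path decomposition of width at most $k$: the $i$-th bag consists of $v_i$ and the earlier vertices with a neighbor in $\{v_i,\dots,v_n\}$.

We use standard dynamic programming in the following form. Suppose that the target is fixed, each vertex of $G$ has a list of at most $d$ allowed images, and a tree decomposition of width $k$ is given. In time $d^kn^{\Oh(1)}$ one can find a homomorphism respecting the lists, if there is one. One can also minimize the number of vertices mapped into a given set.

Both of our hardness reductions use the following layout. Given a path decomposition of a graph or loopless digraph $D$, list its edges $e_1,e_2,\dots$ in the order of the first bag containing both ends. Two edges are \emph{consecutive at $v$} if both contain $v$ and no edge between them in the list does.

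\begin{lemma}\label{lem:layout}
Let the path decomposition of $D$ have width $p$. Let $G$ be obtained from disjoint graphs $G_1,G_2,\dots$, one for each edge of $D$ and each with at most $s$ vertices, by adding
\begin{itemize}
\item at most $b$ edges between $G_i$ and $G_j$, called \emph{links of $v$}, for every $v$ and every pair $e_i,e_j$ consecutive at $v$, and
\item arbitrary edges between $G_i$ and $G_{i+1}$, for every $i$.
\end{itemize}
Then listing $V(G_1),V(G_2),\dots$ gives an ordering of width at most $bp+5b+3s^2$.
\end{lemma}
\begin{proof}
Consider a cut inside or directly after $G_i$. At most $3s^2+4b$ edges have an end in $G_i$. Any other crossing edge is a link of some $v$ between $G_j$ and $G_l$ with $j<i<l$. Then $v$ lies in the bags associated with $e_j$ and $e_l$, and hence in the bag associated with $e_i$. There are at most $p+1$ such vertices, and each contributes at most $b$ such links.
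\end{proof}

\paragraph{The pw-SETH.}
This hypothesis states that for no $\eps>0$ can $3$-\textsc{Sat} be solved in time $(2-\eps)^pn^{\Oh(1)}$, given a path decomposition of width $p$ of the primal graph. We use only the following consequence, which was first proved under the SETH in~\cite{LMS}.

\begin{theorem}[Lampis~\cite{Lampis}]\label{thm:lampis}
Assume the pw-SETH, and let $q\geq3$ and $\eps>0$. Then $q$-\textsc{Coloring} cannot be solved in time $(q-\eps)^pn^{\Oh(1)}$ given a path decomposition of width $p$.
\end{theorem}

\section{Solving \textsc{Hom} by lifting}\label{sec:lift}

Throughout this section $W$ and $Q$ are fixed graphs and $\pi\colon Q\to W$ is a homomorphism.

\begin{definition}\label{def:completion}
The \emph{completion} $\hQ$ consists of the graph $Q$, whose vertices we call \emph{inner}, and an \emph{outer} vertex $[a,b]$ for each ordered pair of distinct vertices $a,b$ of $W$. The new edges are as follows.
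\begin{enumerate}[(E1)]
\item An inner vertex $x$ is adjacent to $[a,b]$ if $\pi(x)\sim a$ and $\pi(x)\sim b$.
\item The vertices $[a,b]$ and $[c,d]$ are adjacent if $a\sim c$ and at least one of $b\sim d$, $a\sim d$, $b\sim c$ holds.
\end{enumerate}
We extend $\pi$ to a homomorphism $\hQ\to W$ by $\pi([a,b])=a$.
\end{definition}

A homomorphism $\psi$ into $Q$ or $\hQ$ is a \emph{lift} of a homomorphism $\vphi$ into $W$ if $\pi\circ\psi=\vphi$. We write $\hW$ for the completion of $Q=W$ with the identity map. There is a homomorphism $\gamma\colon\hQ\to\hW$ that applies $\pi$ to the inner vertices and fixes the outer ones.

The next observation is immediate from (E1) and (E2).

\begin{observation}\label{obs:full}
If $a$ and $b$ are distinct neighbors of $c$ in $W$, then $[a,b]$ is adjacent to every vertex of $\pi^{-1}(c)$, inner or outer.
\end{observation}

\begin{lemma}\label{lem:transport}
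The map $T\colon W\times\hQ\to\hQ$ given by
\[
T(a,x)=\begin{cases}x&\text{if }\pi(x)=a,\\ [a,\pi(x)]&\text{otherwise}\end{cases}
\]
is a homomorphism, and $\pi(T(a,x))=a$.
\end{lemma}
\begin{proof}
The last claim is clear. Let $a\sim a'$ and $x\sim x'$, so that $\pi(x)\sim\pi(x')$. If the first case applies to both $(a,x)$ and $(a',x')$, the images are $x\sim x'$. If the second case applies to both, the images are adjacent by (E2). Otherwise, by symmetry, $\pi(x)=a$ and $\pi(x')\neq a'$. Then $a'$ and $\pi(x')$ are distinct neighbors of $a$, so $[a',\pi(x')]\sim x$ by Observation~\ref{obs:full}.
\end{proof}

We now reduce \homo{\hQ} to a single lifting problem for $Q$. The base of the running time does not depend on $Q$.

\begin{lemma}\label{lem:algo}
Let $G$ be given with a tree decomposition of width $k$. In time $|V(W)|^kn^{\Oh(1)}$ we can either conclude that $G\not\to\hQ$, or compute a homomorphism $\vphi\colon G\to W$ and a set $U\subseteq V(G)$ such that
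\[
G\to\hQ\quad\Longleftrightarrow\quad\text{the restriction of $\vphi$ to $G[U]$ has a lift to $Q$.}
\]
\end{lemma}
\begin{proof}
Find any homomorphism $\vphi\colon G\to W$. If there is none, then $G\not\to\hQ$. Next find a lift $\chi\colon G\to\hW$ of $\vphi$ for which the set $U$ of vertices with an inner image is as small as possible. A lift exists, namely $\vphi$ itself. In both steps each vertex has $|V(W)|$ possible images, which gives the running time.

Consider an edge $uv$ with $u\notin U$ and $v\in U$. By (E1), both entries of $\chi(u)$ are neighbors of $\vphi(v)$. Observation~\ref{obs:full} then gives:
\begin{equation}\label{eq:patch}
\text{$\chi(u)$ is adjacent to every vertex over $\vphi(v)$, both in $\hW$ and in $\hQ$.}
\end{equation}

Suppose that $\vphi$ has a lift to $Q$ on $G[U]$. Extend this lift by $\chi$ outside $U$. By~\eqref{eq:patch}, the result is a homomorphism $G\to\hQ$.

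Conversely, let $\psi_0\colon G\to\hQ$ be any homomorphism. By Lemma~\ref{lem:transport}, the map $\psi(v)=T(\vphi(v),\psi_0(v))$ is a lift of $\vphi$ to $\hQ$. Let $\chi'$ agree with $\gamma\circ\psi$ on $U$ and with $\chi$ outside $U$. By~\eqref{eq:patch}, $\chi'$ is a lift of $\vphi$ to $\hW$. The vertices with an inner image under $\chi'$ are those $v\in U$ for which $\psi(v)$ is inner. By the minimality of $|U|$, these are all the vertices of $U$. So $\psi$ restricts to a lift $G[U]\to Q$.
\end{proof}

\section{Prime cores that are not projective}\label{sec:cores}

We now choose $W$ and $Q$ so that $Q$ survives in the core of $\hQ$.

\subsection{A robustly rigid graph}

A map $s\colon V(W)\to V(W)$ \emph{moves} a vertex $a$ if $s(a)\neq a$. It \emph{breaks} an edge $ac$ if $s(a)\not\sim s(c)$, which includes the case $s(a)=s(c)$.

\begin{lemma}\label{lem:rigid}
There is a $3$-connected graph $W$ such that:
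\begin{enumerate}[(W1)]
\item any two distinct vertices have at most $10$ common neighbors;
\item every map $s\colon V(W)\to V(W)$ that moves exactly $m\geq1$ vertices breaks more than $12m$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the random graph on $[n]$ with edge probability $p=n^{-3/5}$, for large $n$. With probability $1-o(1)$ it is $3$-connected and has maximum degree at most $n/4$~\cite{Bollobas}. The expected number of copies of $K_5$ is at most $n^5p^{10}=o(1)$. The expected number of pairs violating (W1) is at most $n^2(np^2)^{11}=o(1)$. Call a graph \emph{good} if it is $K_5$-free and has maximum degree at most $n/4$.

Fix a map $s$ whose set $S$ of moved vertices has size $m\geq1$. The pairs $\{a,s(a)\}$ with $a\in S$ form a graph with at most one cycle in each component, which is therefore $3$-colorable. So we can fix $R\subseteq S$ with $|R|\geq m/3$ and $s(R)\cap R=\emptyset$.

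Call a pair $\{a,c\}$ of distinct vertices a \emph{candidate} if
\[
a\in R,\qquad c\in R\cup([n]\setminus S),\qquad s(a)\not\sim s(c).
\]
Here $s(a),s(c)\notin R$, so the set of candidates is determined by $W-R$. Every candidate meets $R$. Hence, conditioned on $W-R$, the candidates are edges independently with probability $p$. Every candidate that is an edge is broken.

We claim that there are at least $mn/200$ candidates if $W-R$ is good. If $m\leq n/2$, each $a\in R$ forms a candidate with at least $n/2-n/4$ vertices outside $S$, which gives $mn/12$ candidates. If $m>n/2$, consider the pairs inside $R$ that are not candidates. They form a $K_5$-free graph, since $s$ maps this graph homomorphically to $W-R$. By Tur\'an's theorem, the number of candidates is then at least
\[
\binom{|R|}{2}-\frac38|R|^2\ \geq\ \frac{|R|^2}{9}\ \geq\ \frac{mn}{162}.
\]

If $W$ is good, then so is $W-R$. By the Chernoff bound, the probability that $W$ is good and $s$ breaks fewer than $pmn/400$ edges is thus at most $\exp(-pmn/1600)$. At most $n^{2m}$ maps move exactly $m$ vertices, and
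\[
\sum_{m\geq1}n^{2m}\exp\bigl(-mn^{2/5}/1600\bigr)=o(1).
\]
Since $pn/400>12$ for large $n$, all the required properties hold with probability $1-o(1)$.
\end{proof}

Fix such a graph $W$ and put $q_0=|V(W)|$. Applying (W2) to maps that move a single vertex shows that all degrees are at least $13$. Also, $W$ is not bipartite, since folding it onto an edge would violate (W2).

\subsection{The graph $H_B$}

Fix a vertex $o$ of $W$, two distinct neighbors $u_1,u_2$ of $o$, and an edge $e=w_1w_2$ not containing $o$. The graph $W_0=W-o-e$ is connected, as $W$ is $3$-connected. Fix an edge $zz'$ of $W_0$. Let $P$ be obtained from $W_0$ by adding two vertices $o_1,o_2$, where $o_i$ has the neighborhood $N_W(o)\setminus\{u_i\}$.

Let $B$ be a loopless core digraph with at least one arc. The graph $Q$ consists of
\begin{itemize}
\item a copy of $P$ for each $\beta\in V(B)$, with vertices $x^\beta$ for $x\in V(P)$, and
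\item an edge $w_1^\beta w_2^{\beta'}$ for each arc $(\beta,\beta')$ of $B$.
\end{itemize}
Define $\pi\colon Q\to W$ by $\pi(x^\beta)=x$ for $x\in V(W_0)$, and $\pi(o_i^\beta)=o$. Fix a retraction $\rho$ of $\hQ$ onto its core, and let $H_B$ be this core.

\begin{lemma}\label{lem:gadget}
Every homomorphism $\psi\colon P\to\hQ$ has the form $x\mapsto x^\beta$ for some $\beta\in V(B)$.
\end{lemma}
\begin{proof}
Let $s\colon V(W)\to V(W)$ fix $o$ and move $m$ vertices. Then $s$ breaks at most $m$ edges at $o$, and hence at most $m+1$ edges outside $W_0$. So (W2) gives:
\begin{equation}\label{eq:rigid}
\text{if such a map $s$ breaks at most $10m$ edges of $W_0$, then $m=0$.}
\end{equation}

First let $s=\pi\circ\psi$ on $W_0$, and $s(o)=o$. This map breaks no edge of $W_0$. By~\eqref{eq:rigid}, $\pi(\psi(a))=a$ for all $a\in V(W_0)$.

Next define a second map $s$. Put $s(a)=b$ if $a\in V(W_0)$ and $\psi(a)=[a,b]$, and let $s$ fix all other vertices. Suppose that $s$ breaks an edge $ac$ of $W_0$. Then at least one end is moved, and by (E1) both are. By (E2), we have $s(a)\sim c$ or $a\sim s(c)$. By symmetry assume the former. Then $c$ is a common neighbor of the distinct vertices $a$ and $s(a)$, and we charge the edge to $a$. By (W1), each moved vertex is charged at most $10$ times. So $s$ is the identity by~\eqref{eq:rigid}, which means that $\psi$ maps $W_0$ to inner vertices.

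An edge of $Q$ lying over an edge of $W_0$ stays within one copy of $P$. Since $W_0$ is connected, there is one $\beta$ with $\psi(a)=a^\beta$ for all $a\in V(W_0)$.

Finally, $\psi(o_i)$ is adjacent to $a^\beta$ for each of the at least $12$ vertices $a\in N_W(o)\setminus\{u_i\}$. By (W1), $o$ is the only vertex of $W$ adjacent to all these vertices $a$. So $\psi(o_i)$ lies over $o$. It is not outer, because by (E1) both of its entries would equal $o$. Thus it is $o_1^\beta$ or $o_2^\beta$. It is adjacent to $u_{3-i}^\beta$, so it is $o_i^\beta$.
\end{proof}

\begin{lemma}\label{lem:core}
The core $H_B$ contains $Q$ as an induced subgraph. It is connected, non-bipartite, prime and not projective, and $\mimsup(H_B)\geq|V(B)|$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gadget}, there is a map $g\colon V(B)\to V(B)$ with $\rho(x^\beta)=x^{g(\beta)}$. As $\rho$ preserves the edges $w_1^\beta w_2^{\beta'}$, the map $g$ is an endomorphism of the core $B$, and so a bijection. Hence the image of $\rho$ contains $Q$.

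The rows $z^\beta$ and the columns $z'^\beta$, for $\beta\in V(B)$, form an identity submatrix of $A_{H_B}$. This gives the bound on $\mimsup$. If $H_B$ were bipartite, then $P$ could be mapped onto an edge, contrary to Lemma~\ref{lem:gadget}.

\paragraph{Connectivity.}
Map $[a,b]$ to $(a,b)$, and each inner vertex $x$ to $(\pi(x),\pi(x))$. This maps $V(\hQ)$ onto the vertex set of the connected graph $W\times W$. Every edge of $W$ is the image of an edge of $Q$, because $B$ has an arc. Together with (E1) and (E2), this shows that every edge of $W\times W$ is the image of an edge of $\hQ$. Vertices with the same image have a common neighbor by Observation~\ref{obs:full}. So $\hQ$ is connected, and so is its retract $H_B$.

\paragraph{Primality.}
Fix $\beta$, and put $x=o_1^\beta$, $y=o_2^\beta$ and $v=u_2^\beta$. The vertices $x$ and $y$ have the same outer neighbors. Therefore $N(x)\setminus N(y)=\{v\}$ in $H_B$.

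Suppose that $H_B=F_1\times F_2$, where both factors have at least two vertices. We use subscripts for the coordinates of $x,y,v$. Since $v\not\sim y$, we may assume that $v_1\not\sim y_1$. Then $(v_1,t)\in N(x)\setminus N(y)$ for every neighbor $t$ of $x_2$. So $v_2$ is the only neighbor of $x_2$. If $v_2$ had a neighbor $t\neq x_2$, we would have $N(x)\subseteq N((x_1,t))$, which is impossible in a core. Thus $\{x_2,v_2\}$ is a component of $F_2$. But $F_2$ is connected, being an image of $H_B$, and it has at least two vertices. So $F_2=K_2$ and $H_B$ is bipartite, a contradiction.

\paragraph{Non-projectivity.}
For $x,y\in V(H_B)$, put
\[
f(x,y)=\rho\bigl(T(\pi(x),y)\bigr).
\]
By Lemma~\ref{lem:transport}, this is an idempotent polymorphism of $H_B$. It is not the first projection, because $f(o_1^\beta,o_2^\beta)=o_2^\beta$. It is not the second, because $f(z^\beta,o_1^\beta)=\rho([z,o])=f(z^\beta,o_2^\beta)$.
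\end{proof}

\subsection{Proofs of Theorems~\ref{thm:universal} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The structural claims are Lemma~\ref{lem:core}. Recall that \homo{H_B} and \homo{\hQ} are the same problem.

\emph{(1.)} Apply Lemma~\ref{lem:algo} to the instance $G$, in time $q_0^kn^{\Oh(1)}$. It remains to decide whether $\vphi$ has a lift to $Q$ on $G[U]$. Such a lift amounts to a label $\beta(v)\in V(B)$ for each $v\in U$, and an index $i(v)\in\{1,2\}$ for each $v\in U$ with $\vphi(v)=o$. These must satisfy:
\begin{enumerate}[(a)]
\item if $\vphi(v)=o$, then $\vphi$ maps no neighbor of $v$ in $U$ to $u_{i(v)}$;
\item $\beta(v)=\beta(v')$ for every edge $vv'$ of $G[U]$ that $\vphi$ does not map to $e$;
\item $(\beta(v),\beta(v'))$ is an arc of $B$ for every edge $vv'$ of $G[U]$ with $\vphi(v)=w_1$ and $\vphi(v')=w_2$.
\end{enumerate}
Condition (a) involves only the indices and is checked vertex by vertex. For the labels, contract the edges in (b) and orient those in (c) from $v$ to $v'$. Call the resulting digraph $D$. Suitable labels exist if and only if $D\to B$. We reject if $D$ has a loop. Otherwise, since $D$ is a minor of $G$, the given path or tree decomposition yields one of $D$ of the same kind and of width at most $k$. One call to the algorithm for \homo{B} completes the computation.

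\emph{(2.)} Let $D$ be an instance of \homo{B} with a path decomposition of width $p$. We may assume that $D$ has no loops and no isolated vertices. For each arc $(v,v')$ we create a gadget consisting of two copies of $P$, one owned by $v$ and one by $v'$. We join $w_1$ in the copy of $v$ to $w_2$ in the copy of $v'$. For two arcs consecutive at $v$, we add a link from $z$ in the earlier copy owned by $v$ to $z'$ in the later one. By Lemma~\ref{lem:layout}, the resulting graph $G$ has an ordering of width $p+\Oh(1)$.

By Lemma~\ref{lem:gadget}, a map of one copy of $P$ to $\hQ$ is a homomorphism exactly when it is $x\mapsto x^\beta$ for some label $\beta$. A link is preserved exactly when its two copies have equal labels. The edge inside a gadget is preserved exactly when the two labels form an arc of $B$. Hence $G\to\hQ$ if and only if $D\to B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
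We may assume that $M>q$. Let $B$ be the disjoint union of $K_q$, with arcs in both directions, and the transitive tournament on $M$ vertices. Both parts are cores and neither maps to the other, so $B$ is a core. Put $H=H_B$. Part (1.) follows from Theorem~\ref{thm:universal}.

A weakly connected digraph maps to $B$ if and only if it is $q$-colorable, or it is acyclic and has no directed path on $M+1$ vertices. Given a tree decomposition of width $k$, this can be tested in time $q^kn^{\Oh(1)}$. So part (2.) follows from Theorem~\ref{thm:universal}~(1.).

A graph, viewed as a symmetric digraph, maps to $B$ if and only if it is $q$-colorable. So part (3.) for linear orderings follows from Theorem~\ref{thm:universal}~(2.) and Theorem~\ref{thm:lampis}. The case of tree decompositions follows, because an ordering yields a path decomposition of no larger width.
\end{proof}

\section{Lower bounds for every graph $H$}\label{sec:lower}

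In this section $H$ is a connected non-bipartite core. For other connected non-bipartite graphs, $\mu$ is defined by passing to the core.

\subsection{Stable matchings}

For $f\in\Pol(H)$ of arity $m$ and a map $\tau\colon[m]\to[m']$, the \emph{minor} $f^\tau$ is given by
\[
f^\tau(x_1,\dots,x_{m'})=f(x_{\tau(1)},\dots,x_{\tau(m)}).
\]
A \emph{selector} $\xi$ assigns to each $f\in\Pol(H)$ the index $\xi(f)$ of one of its arguments, so that $\xi(f^\tau)=\tau(\xi(f))$ always holds. In the language of~\cite{BBKO}, it is a minion homomorphism to the projections. We apply polymorphisms to tuples coordinatewise. Adjacency of tuples is also coordinatewise.

\begin{definition}\label{def:mu}
Let $x^1,\dots,x^q$ and $y^1,\dots,y^q$ be the rows and columns of an identity submatrix of $A_H^{\otimes b}$. They form a \emph{stable matching} of size $q$ and length $b$ if there is a selector $\xi$ such that, for all $f,g\in\Pol(H)$ of arity $q$,
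\begin{equation}\label{eq:stable}
f(x^1,\dots,x^q)\sim g(y^1,\dots,y^q)\quad\Longrightarrow\quad\xi(f)=\xi(g).
\end{equation}
We let $\mu(H)$ be the supremum of $q^{1/b}$ over all stable matchings.
\end{definition}

A selector sends the $j$-th projection to $j$. So any tuples with $x^j\sim y^j$ for all $j$ that satisfy~\eqref{eq:stable} automatically form an identity submatrix.

A stable matching can be squared: take the rows $(x^j,x^l)$ and the columns $(y^j,y^l)$ for $(j,l)\in[q]^2$. This matching has size $q^2$ and length $2b$. To verify~\eqref{eq:stable}, apply it to the minors given by the two coordinate maps $[q]^2\to[q]$.

To see that stable matchings exist, we use the algebraic form of the Hell--Ne\v{s}et\v{r}il theorem. It is due to Bulatov~\cite{Bulatov}; the passage to a quotient of a subalgebra is from~\cite{BJ}.

\begin{theorem}[\cite{Bulatov,BJ}]\label{thm:bulatov}
Let $H$ be a non-bipartite core. There are a set $L\subseteq V(H)$, closed under $\Pol(H)$, and a surjection $\lambda\colon L\to\{1,2\}$ with the following property. Every $f\in\Pol(H)$ has an index $i$ such that $\lambda(f(x_1,\dots,x_m))=\lambda(x_i)$ for all $x_1,\dots,x_m\in L$.
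\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}~(2.)]
The index in Theorem~\ref{thm:bulatov} is unique and defines a selector $\xi$. Choose $a_1,a_2\in L$ with $\lambda(a_j)=j$. Use one coordinate for each pair $(c_1,c_2)\in N(a_1)\times N(a_2)$. In this coordinate, let $x^j$ have the entry $a_j$ and $y^j$ the entry $c_j$, for $j=1,2$.

Suppose that $f(x^1,x^2)\sim g(y^1,y^2)$. Then $f(a_1,a_2)$ is adjacent to the $g$-image of every neighbor of $(a_1,a_2)$ in $H^2$. So we may change the value of $g$ at $(a_1,a_2)$ to $f(a_1,a_2)$ and obtain another $g'\in\Pol(H)$. Evaluating at $(a_1,a_2)$ shows that $\xi(g')=\xi(f)$. Evaluating at $(a_2,a_1)$ shows that $\xi(g')=\xi(g)$. We have found a stable matching of size $2$, so $\mu(H)>1$.

For the upper bound, let $H=H_1\times\dots\times H_r$ be the prime factorization. Let $t\in\Pol(H)$ be the $r$-ary operation that takes its $H_l$-component from its $l$-th argument, for each $l$. Consider a stable matching with selector $\xi$, and put $i=\xi(t)$. For $j\in[q]$, let $f_j=t^\tau$, where $\tau(i)=j$ and $\tau(l)=1$ for $l\neq i$. Then $\xi(f_j)=j$.

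If the $H_i$-components of $x^j$ and $y^{j'}$ are adjacent, then $f_j(x^1,\dots,x^q)\sim f_{j'}(y^1,\dots,y^q)$, and so $j=j'$. The $H_i$-components therefore form an identity submatrix of $A_{H_i}^{\otimes b}$ of order $q$. Hence $q^{1/b}\leq\mimsup(H_i)\leq c_H$.

Finally, if $H$ is projective, then sending each projection to its index is a selector, and every identity submatrix satisfies~\eqref{eq:stable}. So $\mu(H)=\mimsup(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}~(3.)]
Let $H=H_B$ be the graph from the proof of Theorem~\ref{thm:main}, and let $f\in\Pol(H)$ have arity $m$. For $\beta_1,\dots,\beta_m\in V(B)$, the map $x\mapsto f(x^{\beta_1},\dots,x^{\beta_m})$ is a homomorphism from $P$ to $H$. By Lemma~\ref{lem:gadget}, it has the form $x\mapsto x^{\bar f(\beta_1,\dots,\beta_m)}$. The edges over $e$ show that $\bar f$ is an idempotent polymorphism of $B$.

The operation $\bar f$ preserves the set of vertices lying on directed $2$-cycles, which is $V(K_q)$. Since $K_q$ is projective, $\bar f$ is a projection on this set. Its index defines a selector. For this selector, the rows $z^\beta$ and columns $z'^\beta$ with $\beta\in V(K_q)$ form a stable matching of size $q$ and length $1$.
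\end{proof}

\subsection{Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}~(1.)]
Suppose that \homo{H} can be solved in time $c^kn^{\Oh(1)}$, where $1\leq c<\mu(H)$. Choose a stable matching with selector $\xi$, size $q$ and length $b$ such that $c^b<q$. After squaring it if necessary, we have $q\geq3$.

Let $D$ be an instance of $q$-\textsc{Coloring} with a path decomposition of width $p$ and no isolated vertices. List its edges as for Lemma~\ref{lem:layout}. We construct a graph $G$ as follows.

\paragraph{Gadgets.}
For each edge $e$ of $D$, take a copy $G_e$ of $H^{q(q-1)}$. Its coordinates are indexed by the proper $q$-colorings $\sigma$ of the two ends of $e$. For an end $v$ of $e$ and $i\in[b]$, we single out two vertices of $G_e$:
\[
\mathrm{out}_i(e,v)=\bigl(x_i^{\sigma(v)}\bigr)_\sigma,\qquad
\mathrm{in}_i(e,v)=\bigl(y_i^{\sigma(v)}\bigr)_\sigma .
\]

\paragraph{Connecting the gadgets.}
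If $e$ and a later edge $e'$ are consecutive at $v$, link $\mathrm{out}_i(e,v)$ to $\mathrm{in}_i(e',v)$ for every $i\in[b]$. If $e'$ directly follows $e$ in the list, also join $(a,\dots,a)\in V(G_e)$ to $(a',\dots,a')\in V(G_{e'})$ whenever $a\sim a'$ in $H$. By Lemma~\ref{lem:layout}, $G$ has an ordering of width $bp+\Oh(1)$.

\paragraph{Correctness.}
Given a proper $q$-coloring of $D$, map each $G_e$ to $H$ by the projection onto the coordinate that the coloring induces on $e$. Each link is mapped to an edge $x_i^jy_i^j$, and all other edges are clearly preserved. So $G\to H$.

Conversely, take a homomorphism $G\to H$, and let $f_e$ be its restriction to $G_e$. Since $H$ is a core, $\alpha_e(a)=f_e(a,\dots,a)$ is an automorphism of $H$. If $e'$ directly follows $e$, then for every vertex $a$,
\[
N(\alpha_{e'}(a))=\alpha_{e'}(N(a))\subseteq N(\alpha_e(a)).
\]
Hence $\alpha_{e'}=\alpha_e$. After composing with an automorphism, we may thus assume that every $f_e$ is idempotent.

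Let $\sigma_e=\xi(f_e)$, which is a proper coloring of the ends of $e$. Suppose that $e$ and $e'$ are consecutive at $v$. Let $f$ and $g$ be the minors of $f_e$ and $f_{e'}$ under the maps $\sigma\mapsto\sigma(v)$. The links of $v$ give $f(x^1,\dots,x^q)\sim g(y^1,\dots,y^q)$. By~\eqref{eq:stable},
\[
\sigma_e(v)=\xi(f)=\xi(g)=\sigma_{e'}(v).
\]
So the colorings $\sigma_e$ combine into a proper $q$-coloring of $D$.

The graph $G$ is constructed in polynomial time. We can therefore solve $q$-\textsc{Coloring} in time $(c^b)^pn^{\Oh(1)}$ with $c^b<q$. By Theorem~\ref{thm:lampis}, the pw-SETH fails.
\end{proof}

\section{Conclusion}\label{sec:conc}

Taking the core and its prime factors does not remove all the redundancy in a homomorphism problem. Once this is taken into account, two separate difficulties remain in Open Problem~\ref{q1}.

\paragraph{Projective graphs.}
Here $\mu(H)=\mimsup(H)$, and our examples do not affect Conjecture~\ref{conj:mimsup}. What is missing is an algorithm, for instance one that computes the representative sets of~\cite{GMNPR} quickly.

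\paragraph{Non-projective graphs.}
We do not know whether the base $\mu(H)$ can always be attained. By Theorem~\ref{thm:universal}, this question involves arbitrary digraph homomorphism problems. For example, the base for $H_B$ is at most $q_0$ whenever \homo{B} is tractable. So one should expect a general algorithm to draw on the methods behind the dichotomy theorem of Bulatov~\cite{Bulatov17} and Zhuk~\cite{Zhuk}.

\paragraph{Directions for further research.}
\begin{itemize}
\item Is every projective core strongly projective, as in Larose's question~\cite{Larose}? Our construction does not decide this.
\item If $H$ is a non-projective core, can \homo{H} always be solved with a base smaller than $|V(H)|$ when parameterized by treewidth?
\item We did not optimize $q_0$. What is the smallest connected non-bipartite prime core that is not projective?
\end{itemize}

\end{document}
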